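# Adaptive p-value weighting with finite-sample FDR control and minimax power

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ADDOW procedure of Durand learns $p$-value weights for $m$ hypotheses divided into $G$ groups. Its FDR control and its optimality among weighted step-up procedures are asymptotic, with $G$ fixed. We introduce a randomized modification that controls the FDR for every $m$ and $G$ under independence. We compare its power with that of the best of *all* FDR-controlling procedures, including those that know the model. For concave alternatives, the loss is at most of order $\inf_\epsilon\{\omega(\epsilon)+\sqrt{G/(m\epsilon)}\}$, where $\omega$ bounds the bias of Storey's estimator. We prove that this is the minimax rate for every $G$ and $\omega$. A non-randomized variant also controls the FDR in finite samples and has the same limiting power as ADDOW.

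## 1 Introduction

When hypotheses come in groups, the Benjamini–Hochberg (BH) procedure can be improved by weighting the $p$-values (Genovese et al., 2006). Roquain and van de Wiel (2009) derived oracle weights, and Ignatiadis et al. (2016) proposed to learn the weights by maximizing the number of rejections. Durand (2019) added estimators of the null proportions and obtained ADDOW. He proved that it controls the false discovery rate (FDR) asymptotically and has maximal limiting power among weighted step-up procedures. The latter result assumes a fixed number of groups, strictly concave alternatives, a supercritical level, and a condition (ME) on the estimators. He left open the convergence rates, and whether optimality is compatible with finite-sample FDR control.

Other work has treated validity and optimality largely separately. Finite-sample control with side information is available through masking (Lei and Fithian, 2018), censored cross-weighting (Ignatiadis and Huber, 2021) and conformal scores (Zhao and Sun, 2025). Local FDR methods (Cai and Sun, 2009; Cao et al., 2022) approach the oracle for the marginal FDR, but their validity is asymptotic. Gao and Roquain (2026) obtain both finite-sample control and power rates, for a single group and within the class of adaptive BH procedures.

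The best procedure under an FDR constraint is in general not a weighted BH procedure. Heller and Rosset (2021) characterized it for known parameters. Nie and Wu (2023), whose work is the closest to ours after Durand's, showed for one group that it asymptotically randomizes between two thresholds. They also gave a data-driven version with asymptotic guarantees. To our knowledge, no procedure with finite-sample FDR control was known to reach this benchmark, and the cost of learning it was unknown.

In this paper we construct such a procedure and determine that cost up to a factor depending only on the level. The bounds need neither (ME) nor any criticality or margin condition, and $G$ is arbitrary. They show that the oracle can be matched uniformly exactly when $G=o(m)$ and the alternatives are uniformly pure.

Section 2 gives the setting and Section 3 recalls ADDOW. The new procedure is defined in Section 4 and the results are in Section 5. Section 6 presents the non-randomized variant, and Section 7 discusses limitations. The first two theorems are proved in Section 8, and the remaining results in the appendices.

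## 2 Setting

### 2.1 Model

There are $G\ge2$ groups of sizes $m_g\geq1$. We set $m=\sum_g m_g$ and $\pi_g=m_g/m$. Hypothesis $(g,i)$ has $p$-value $p_{g,i}$ and label $H_{g,i}$, equal to $0$ for a true null and $1$ otherwise. Group $g$ contains $m_{g,0}$ true nulls. FDR control will only require the following.

**Assumption A.** The labels are fixed. The null $p$-values are i.i.d. uniform on $[0,1]$, and independent of the family of the other $p$-values.

A procedure tuned to known labels makes no error, so power is studied with random labels.

**Assumption B.** The pairs $(H_{g,i},p_{g,i})$ are independent, and $\mathbb P(H_{g,i}=0)=\pi_{g,0}=1-\pi_{g,1}>0$. The $p$-value is uniform if $H_{g,i}=0$. Otherwise it has a c.d.f. $F_g$ that is concave on $[0,1]$, possibly with an atom at $0$.

Under B, Assumption A holds conditionally on the labels. We write $D_g(t)=\pi_{g,0}t+\pi_{g,1}F_g(t)$, and $\widehat D_g$ for the empirical c.d.f. of group $g$.

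### 2.2 Estimation of $\pi_{g,0}$

For $\epsilon\in(0,1/2]$, Storey's estimator (Storey et al., 2004) is $\hat\pi_{g,0}(\epsilon)=(1-\widehat D_g(1-\epsilon))/\epsilon$. Its largest bias across groups is
$$b(\epsilon)=\max_g\ \pi_{g,1}\,\frac{1-F_g(1-\epsilon)}{\epsilon}.$$
The condition $b(0^+)=0$ is called purity (Genovese and Wasserman, 2004; Neuvial, 2013). It holds for one-sided Gaussian tests. Given a nondecreasing $\omega:(0,1/2]\to[0,1]$, let $\Theta(\omega)$ be the set of parameters in Assumption B for which $b\le\omega$.

### 2.3 Criterion

Fix $\alpha\in(0,1)$. A procedure $R$ is a set of rejected indices, computed from the $p$-values and independent randomization. With $\mathcal H_0$ the set of true nulls,
$$\mathrm{FDP}(R)=\frac{|R\cap\mathcal H_0|}{|R|\vee1},\qquad \mathrm{FDR}(R)=\mathbb E\,\mathrm{FDP}(R),\qquad \mathrm{Pow}(R)=\frac{\mathbb E|R\setminus\mathcal H_0|}{m}.$$
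Under B, the oracle power and the regret are
$$\mathrm{Pow}^*=\sup\{\mathrm{Pow}(R):\mathrm{FDR}(R)\le\alpha\},\qquad \mathrm{Reg}(R)=\mathrm{Pow}^*-\mathrm{Pow}(R).$$
The supremum is over all procedures whose FDR is at most $\alpha$ at the true parameter. They may depend on that parameter.

## 3 Weighting

A weighted procedure rejects the $p_{g,i}\le t_g$, for some $t\in[0,1]^G$. Its proportion of rejections, and an estimate of its proportion of false rejections, are
$$\hat r(t)=\sum_g\pi_g\widehat D_g(t_g),\qquad \hat h_\epsilon(t)=\sum_g\pi_g\hat\pi_{g,0}(\epsilon)\,t_g .$$
Their population counterparts are $r(t)=\sum_g\pi_gD_g(t_g)$ and $h(t)=\sum_g\pi_g\pi_{g,0}t_g$. In this notation, ADDOW with Storey's estimators maximizes $\hat r(t)$ subject to $\hat h_\epsilon(t)\le\alpha\hat r(t)$.

This maximization overfits, which inflates the FDR. Moreover, the best power is not concave in the level, so mixing two levels can beat a single one. We address the first point by penalization and the second by a linear program.

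## 4 New procedure: mixADDOW

The procedure has two parameters, $\epsilon_0\in(0,1/2]$ and $J\in\{0,1,\dots,\infty\}$. The *default* is $\epsilon_0=1/2$, $J=\infty$. For integers $0\le j\le J$, put
$$\epsilon_j=2^{-j}\epsilon_0,\qquad \eta_j=\sqrt{\frac{G+j}{m\epsilon_j}},\qquad \eta=\eta_0,\qquad \tau=\frac{20\eta}{\alpha},\qquad \alpha'=\alpha(1-25\eta).$$
If $\eta>1/50$, apply BH. Otherwise proceed as follows.

**Step 1: the ADDOW path.** Define $\hat h(t)=\min_{j}\big(\hat h_{\epsilon_j}(t)^{1/2}+2\eta_j\big)^2$ and
$$\hat x(v)=\max\{\hat r(t):\hat h(t)\le v\}.$$
Let $R(v)$ be the rejection set of a maximizer, chosen by a fixed rule. If no $t$ is feasible, set $\hat x(v)=0$ and $R(v)=\emptyset$. For $1\le k\le K=\lceil1/\eta\rceil$, put $v_k=(k\eta)^2$ and $y_k=\hat x(v_k)-\tau$.

**Step 2: mixing.** Let $\Psi_k$ be the value of the linear program
$$\text{maximize }\sum_l\mu_l(y_l-v_l)\quad\text{subject to}\quad\mu\ge0,\quad\sum_l\mu_l\le1,\quad\sum_l\mu_l\frac{v_l}{y_l}\le\alpha',\tag{LP$_k$}$$
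where $l$ ranges over the indices $k\le l\le K$ with $y_l>v_l$. Thus $\Psi_1\ge\dots\ge\Psi_{K+1}=0$.

**Step 3: a random floor.** Draw $U$ uniformly on $[0,1]$ and let
$$\hat k=\max\{k\le K+1:\Psi_k\ge\Psi_1-U\eta\}.$$
Take an optimal solution $\mu$ of $(\mathrm{LP}_{\hat k})$ with at most two nonzero coordinates. One exists because there are two constraints besides $\mu\ge0$. Reject $R(v_l)$ with probability $\mu_l$, and reject nothing with the remaining probability.

Mixing two levels is the idea of Nie and Wu (2023), and the minimum over $j$ is akin to the min-Storey estimator of Gao and Roquain (2026). The random floor is inspired by the noisy thresholds of differential privacy (Dwork and Roth, 2014). It makes the selection insensitive to small null fluctuations, which lets us avoid a union bound over scales and the resulting logarithmic loss.

## 5 Results

### 5.1 Main results

**Theorem 5.1.** Under Assumption A, for all group sizes and all $\epsilon_0$ and $J$,
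$$\mathrm{FDR}(\mathrm{mixADDOW})\le\alpha.$$

**Theorem 5.2.** Under Assumption B, for all group sizes and all $\epsilon_0$ and $J$,
$$\mathrm{Reg}(\mathrm{mixADDOW})\le\frac1\alpha\min_{j\le J}\left\{3\,b(\epsilon_j)+120\sqrt{\frac{G+j}{m\epsilon_j}}\right\}.$$

The next theorem shows that this bound is optimal. Let
$$\rho=\min\Big\{1,\ \inf_{0<\epsilon\le1/2}\Big(\omega(\epsilon)+\sqrt{G/(m\epsilon)}\Big)\Big\}.$$

**Theorem 5.3.** There are $c>0$ and $m_*$, depending only on $\alpha$, such that for all $m\ge m_*$, all $G\ge2$ groups of equal size, and all $\omega$,
$$c\,\rho\ \le\ \inf_R\ \sup_{\Theta(\omega)}\mathrm{Reg}(R)\ \le\ \frac{120}{\alpha}\,\rho .$$
The infimum is over the procedures with FDR at most $\alpha$ throughout $\Theta(\omega)$.

The upper bound follows from Theorem 5.2 by optimizing $\epsilon_0$. The lower bound is proved in Appendix A. Three cases are worth noting.

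- If $\omega=0$, the minimax regret is of order $\sqrt{G/m}$.
- If $\omega(\epsilon)=\epsilon^\beta$ with $\beta>0$, it is of order $(G/m)^{\beta/(2\beta+1)}$.
- If $\omega(0^+)>0$, it does not vanish. Some condition on the null proportions, such as purity or (ME), is therefore unavoidable in an optimality theorem.

### 5.2 Adaptation to $\omega$

The default procedure does not use $\omega$. Given $\epsilon\in[G/m,1/2]$, choose $j$ with $\epsilon/2<\epsilon_j\le\epsilon$, so that $j\le\log_2m$. Theorem 5.2 then gives, for all $\omega$,
$$\sup_{\Theta(\omega)}\mathrm{Reg}(\mathrm{mixADDOW})\le\frac{170}{\alpha}\,\rho\,\sqrt{1+\frac{\log_2m}{G}}.$$
When $G\ge\log m$, one procedure is thus rate-optimal over all the classes at once. For $G=2$, the default procedure has regret $O(m^{-1/2})$ on $\Theta(0)$ and $O((\log m/m)^{\beta/(2\beta+1)})$ on $\Theta(\epsilon^\beta)$. The logarithm cannot be removed.

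**Proposition 5.4.** Take two groups of equal size and $\beta>0$. Suppose that $R_m$ controls the FDR on $\Theta(\epsilon^\beta)$ and that $\sup_{\Theta(0)}\mathrm{Reg}(R_m)=O(m^{-1/2})$. Then, for some $c>0$ and all large $m$,
$$\sup_{\Theta(\epsilon^\beta)}\mathrm{Reg}(R_m)\ge c\,(\log m/m)^{\beta/(2\beta+1)}.$$

### 5.3 Comparison with other procedures

**Corollary 5.5.** Let the parameters vary with $m$ in $\Theta(\omega)$, where $\omega(0^+)=0$, and let $G=o(m)$. For the default procedure and any sequence $R_m$ with $\limsup\mathrm{FDR}(R_m)\le\alpha$,
$$\liminf_{m\to\infty}\big(\mathrm{Pow}(\mathrm{mixADDOW})-\mathrm{Pow}(R_m)\big)\ge0.$$

*Proof.* Each fixed $\eta_j$ tends to $0$, so the regret vanishes by Theorem 5.2. Running $R_m$ with probability $1\wedge(\alpha/\mathrm{FDR}(R_m))$, and rejecting nothing otherwise, shows that $\mathrm{Pow}(R_m)\le\mathrm{Pow}^*+o(1)$. ∎

The corollary applies to ADDOW and to any other method whose FDR is asymptotically controlled. The gain can be strict. In the Gaussian model with small $\alpha$, Nie and Wu (2023) show that the best common threshold is beaten by a randomized rule. With identical groups, ADDOW converges to a common threshold, so its regret does not vanish there.

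## 6 A non-randomized variant

The oracle keeps the FDP below $\alpha$ only on average, and so does mixADDOW. When a stable FDP is preferred, Steps 2 and 3 can be replaced by a step-up rule. Let $\hat v$ be the largest $v\ge0$ such that $v\le\alpha'(\hat x(v)-\tau)$. The procedure penADDOW rejects $R(\hat v)$, or nothing if there is no such $v$.

**Theorem 6.1.** (i) Under Assumption A, if $\eta\le1/50$, then
$$\mathrm{FDR}(\mathrm{penADDOW})\le\alpha\qquad\text{and}\qquad\mathbb E\big(\mathrm{FDP}(\mathrm{penADDOW})-\alpha\big)_+\le2\alpha\eta.$$

(ii) Fix $\epsilon_0$ and take $J=0$. Consider the setting of Durand (2019, Assumptions 2.1–2.4):

- $G$ is fixed and the labels are deterministic;
- $m_g/m$ and $m_{g,0}/m_g$ have limits in $(0,1)$;
- in each group, the empirical c.d.f.s of the null and non-null $p$-values converge in probability, to the uniform c.d.f. and to a continuous strictly concave $F_g$ respectively.

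Then penADDOW has the same limiting power as ADDOW with the estimators $\hat\pi_{g,0}(\epsilon_0)$.

Durand's optimality theorem for these estimators therefore holds for a step-up procedure with finite-sample FDR control, which answers his question.

## 7 Concluding remarks

**Assumptions.** Theorems 5.1–5.3 rely on independence, and we do not treat dependent $p$-values beyond Theorem 6.1(ii). Our lower bounds use alternatives that are concave but not strictly so. The regret is additive, so it says little when the proportion of signals is smaller than $\rho$.

**Constants.** The rates are sharp in $m$, $G$ and $\omega$, but we have not determined the dependence on $\alpha$. The numerical constants are crude and make both procedures very conservative unless $m/G$ is extremely large. A practical calibration remains to be found.

## 8 Proofs of Theorems 5.1 and 5.2

If $\eta>1/50$, BH controls the FDR and the bound of Theorem 5.2 exceeds $1$. We thus assume $\eta\le1/50$. With $d_*=\lfloor\log_2K\rfloor$, we then have
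$$\alpha'\ge\frac\alpha2,\quad K\ge50,\quad K\eta\le1.02,\quad \frac1{\sqrt m}\le\frac\eta2,\quad \sum_{d=0}^{d_*}2^{d+1}\le4K,\quad d_*+1\le1.5\sqrt K.\tag{8.1}$$
We use the DKW inequality of Massart (1990) in the following form: for $n$ i.i.d. variables, the sup distance between the empirical and true c.d.f.s has second moment at most $1/n$.

### 8.1 The Lagrangian

For $\Lambda,v\ge0$, set $L_\Lambda(y,v)=(y-v-\Lambda v/y)_+$ if $y>0$, and $L_\Lambda(y,v)=0$ otherwise. Linear programming duality gives
$$\Psi_k=\min_{\Lambda\ge0}\Big\{\Lambda\alpha'+\max_{k\le l\le K}L_\Lambda(y_l,v_l)\Big\}.\tag{8.2}$$

**Lemma 8.1.** $L_\Lambda$ is nondecreasing and $2$-Lipschitz in $y$. For $y\le1$, it is nonincreasing and $2\sqrt{1+\Lambda}$-Lipschitz in $\sqrt v$.

*Proof.* The function is continuous, and where it is positive we have $v(1+\Lambda/y)<y$. There, its derivative in $y$ is $1+\Lambda v/y^2\in[1,2]$. Its derivative in $\sqrt v$ is $-2\sqrt v(1+\Lambda/y)$, of modulus at most $2\sqrt{y+\Lambda}$. ∎

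### 8.2 Bounds on overfitting

We work under Assumption A. Let $\lambda=1-\epsilon_0\ge1/2$, and let $V_g(t)$ count the null $p$-values of group $g$ that are at most $t$. Put
$$n_g=V_g(\lambda),\qquad \nu_g=\sup_{\lambda\le t\le1}\frac{V_g(t)}t\ge m_{g,0},\qquad \Gamma_g=\sup_t|V_g(t)-m_{g,0}t|.$$
By DKW, $\mathbb E\Gamma_g^2\le m_{g,0}$.

Let $\mathcal F$ be generated by the non-null $p$-values and by the variables $p_{g,i}\mathbf 1\{p_{g,i}>\lambda\}$ of the nulls. Then $n_g$, $\nu_g$ and $\hat h$ are $\mathcal F$-measurable. Given $\mathcal F$, the remaining null $p$-values are i.i.d. uniform on $[0,\lambda]$.

**Lemma 8.2.** There is an $\mathcal F$-measurable $\zeta\ge0$ with $\mathbb E\zeta^2\le2$ such that, for all $t\in[0,1]^G$,
$$\sum_g\nu_gt_g\le m\big(\hat h(t)^{1/2}+\eta\zeta\big)^2.$$

*Proof.* Let $B_{g,j}$ count the nulls of group $g$ above $1-\epsilon_j$, and let $S_j=\sum_g(\sqrt{m_{g,0}\epsilon_j}-\sqrt{B_{g,j}})_+^2$. Put
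$$\zeta_1^2=\sum_g\big(\sqrt{\nu_g}-\sqrt{m_{g,0}}\big)^2,\qquad \zeta_2=\sup_j\ \epsilon_j^{-1/2}\big(\sqrt{S_j}-2\sqrt{G+j}\big)_+.$$
Since $t_g\le1$, Minkowski's inequality gives, for every $j$,
$$\Big(\sum_g\nu_gt_g\Big)^{1/2}\le\big(m\hat h_{\epsilon_j}(t)\big)^{1/2}+\sqrt{S_j/\epsilon_j}+\zeta_1 .$$
The inequality of the lemma thus holds with $\zeta=(\zeta_1+\zeta_2)/(\eta\sqrt m)$.

From $\nu_g\le m_{g,0}+2\Gamma_g$ we get $\mathbb E\zeta_1^2\le G$. For a binomial variable $B$ with mean $n$, Chernoff's bound gives $\mathbb P(B\le z)\le\exp(-(\sqrt n-\sqrt z)^2)$ when $0\le z\le n$. The summands of $S_j$ are therefore independent and stochastically dominated by standard exponentials, so $\mathbb Ee^{S_j/2}\le2^G$. Using $z_+\le e^{z/2}$,
$$\mathbb E\zeta_2^2\le\sum_j\frac{\mathbb E(S_j-4G-4j)_+}{\epsilon_j}\le\frac1{\epsilon_0}\sum_{j\ge0}(2e^{-2})^{G+j}\le\frac1{\epsilon_0}.$$
Both $G$ and $1/\epsilon_0$ are at most $m\eta^2/2$, whence $\mathbb E\zeta^2\le2$. ∎

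Next we use linear envelopes for the null counts, in the spirit of Katsevich and Ramdas (2020). Let $N_g(z)=V_g(\lambda z/n_g)$ for $0\le z\le n_g$, with $N_g=0$ if $n_g=0$. For $0\le d\le d_*$, define
$$A_d=m\eta^2(2^{d+1}+\zeta)^2,\qquad \gamma_d=\frac1{2^d+\zeta},\qquad T_{g,d}=\gamma_d\sup_{z\le A_d\wedge n_g}\big(N_g(z)-(1+\gamma_d)z\big),$$
$$\xi_{g,d}=1+\frac{T_{g,d}}4,\qquad \xi_d=\frac1G\sum_g\xi_{g,d},\qquad \Xi=\frac25\sum_{d=0}^{d_*}\xi_d^3\big(2^{d+1}\eta+\sqrt{5\eta}\big).$$

**Lemma 8.3.** (i) $\mathbb E[\xi_{g,d}^4\mid\mathcal F]\le(5/3)^4$ and $\mathbb E\,\Xi\le15$.

(ii) Let $d\le d_*$, let $k\in[2^d,2^{d+1})$ be real, and let $v=(k\eta)^2$. If $y=\hat x(v)-\tau>0$, then
$$\mathrm{FDP}(R(v))\le\frac vy+\frac{\alpha\eta}{10}\big(\zeta^2+\xi_d^2\big).$$
If moreover $v/y\ge\alpha/2$, the same bound holds with $\Xi$ in place of $\xi_d^2$.

*Proof.* (i) Given $\mathcal F$, $N_g$ counts $n_g$ uniform points of $[0,n_g]$. A unit Poisson process $\Pi$ has at least $n_g$ points there with probability at least $1/2$, and on that event it dominates a copy of $N_g$. The process $\exp(\gamma\Pi(z)-(e^\gamma-1)z)$ is a martingale, and $e^\gamma-1\le\gamma+\gamma^2$ for $\gamma\in[0,1]$. The maximal inequality gives $\mathbb P(T_{g,d}\ge x\mid\mathcal F)\le2e^{-x}$.

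Hence $\mathbb E[T_{g,d}^4\mid\mathcal F]\le48$, and $1+48^{1/4}/4\le5/3$. In particular $\mathbb E\xi_d^3\le5$. By (8.1), $\sum_d(2^{d+1}\eta+\sqrt{5\eta})\le7.5$, so $\mathbb E\,\Xi\le15$.

(ii) Let $t$ be the threshold vector of $R(v)$, let $V=\sum_gV_g(t_g)$, and let $\kappa=k+\zeta$. Lemma 8.2 gives $\sum_g\nu_gt_g\le m\eta^2\kappa^2\le A_d$.

If $t_g\le\lambda$, then $z=n_gt_g/\lambda\le\nu_gt_g\le A_d$, so
$$V_g(t_g)\le(1+\gamma_d)\nu_gt_g+T_{g,d}/\gamma_d.$$
This also holds for $t_g>\lambda$, by the definition of $\nu_g$. We sum over $g$, using $\kappa/2\le1/\gamma_d\le\kappa$ and $G/m\le\eta^2/2$:
$$V/m\le\eta^2(\kappa^2+2\kappa\xi_d)\le\big(\sqrt v+\eta\xi_d+\eta\zeta\big)^2.$$
Since $|R(v)|/m=y+\tau$ and $2\eta^2/\tau=\alpha\eta/10$, two applications of Cauchy–Schwarz give
$$\mathrm{FDP}(R(v))\le\frac{(\sqrt v+\eta\xi_d)^2}{y+\tau/2}+\frac{\alpha\eta}{10}\zeta^2,\qquad \frac{(\sqrt v+\eta\xi_d)^2}{y+\tau/2}\le\frac vy+\frac{\alpha\eta}{10}\xi_d^2.$$

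Suppose now that $v/y\ge\alpha/2$. Then $(v/y)(y+\tau/2)\ge v+5\eta$. So the fraction is at most $v/y$ unless
$$\eta\xi_d>\sqrt{v+5\eta}-\sqrt v\ge\frac{5\eta}{2\sqrt{v+5\eta}}.$$
In that case $\xi_d^2\le\frac25\xi_d^3\sqrt{v+5\eta}\le\Xi$. ∎

### 8.3 Proof of Theorem 5.1

**Part 1: the support of $\mu$.** If $\hat k=K+1$, nothing is rejected. Otherwise $\Psi_{\hat k+1}<\Psi_{\hat k}$, so $\mu_{\hat k}>0$. Write $q_l=v_l/y_l$ and $P_l=y_l-v_l=v_l(1/q_l-1)$.

We claim that a second support point $l>\hat k$ must satisfy $q_l\ge\alpha'$. If not, the unit mass at $l$ is feasible for $(\mathrm{LP}_{\hat k+1})$. Then $P_l<\Psi_{\hat k}\le\max(P_{\hat k},P_l)$, so $P_{\hat k}>P_l$. Since $v_{\hat k}<v_l$, this forces $q_{\hat k}<q_l<\alpha'$. The unit mass at $\hat k$ is then feasible and strictly better than $\mu$, a contradiction.

Let $\theta_d$ be the probability, given the $p$-values, that $\hat k\le K$ and $2^d\le\hat k<2^{d+1}$. We apply the first bound of Lemma 8.3(ii) at $\hat k$ and the second at $l$. This yields
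$$\mathrm{FDR}\le\alpha'+\frac{\alpha\eta}{10}\Big(2+15+\sum_d\mathbb E[\theta_d\xi_d^2]\Big).\tag{8.3}$$

**Part 2: stability of $\theta_d$.** For $k\le K+1$, the probability of $\{\hat k\ge k\}$ given the $p$-values is $(1-(\Psi_1-\Psi_k)/\eta)_+$. By (8.2) and Lemma 8.1, each $\Psi_k$ is $2$-Lipschitz in $\hat x$ for the sup norm. Hence $\theta_d$ is $(8/\eta)$-Lipschitz in $\hat x$.

Condition on $\mathcal F$, fix $g$ and $d$, and put $A=A_d\wedge n_g$. We couple $N_g$ with a process $N'_g$ of the same law:

- On $[0,A]$, the two processes are independent.
- On $(A,n_g]$, take a single independent sequence of i.i.d. uniform points. Complete $N_g$ with its first $n_g-N_g(A)$ terms, and $N'_g$ with its first $n_g-N'_g(A)$ terms.

Then $N_g'$ is independent of $\xi_{g,d}$, and $|N_g-N_g'|$ is nonincreasing on $[A,n_g]$.

By DKW applied given $N_g(A)$, and since $\mathrm{Var}\,N_g(A)\le A$, the $L^2$ norm of $\sup_{z\le A}|N_g(z)-z|$ is at most $2\sqrt A$. So the $L^2$ norm of $\sup|N_g-N'_g|$ is at most $4\sqrt{A_d}$.

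Let $\theta_d'$ be computed with $N'_g$ in place of $N_g$. This replacement leaves $\hat h$ unchanged and moves $\hat x$ by at most $\sup|N_g-N_g'|/m$. Also, $\theta'_d$ has the same conditional law as $\theta_d$ and is conditionally independent of $\xi_{g,d}$. By Lemma 8.3(i) and Cauchy–Schwarz,
$$\mathbb E[\theta_d\xi_{g,d}^2\mid\mathcal F]\le3\,\mathbb E[\theta_d\mid\mathcal F]+3\cdot\frac{8}{m\eta}\cdot4\sqrt{A_d}=3\,\mathbb E[\theta_d\mid\mathcal F]+\frac{96(2^{d+1}+\zeta)}{\sqrt m}.$$

**Part 3: conclusion.** We have $\xi_d^2\le G^{-1}\sum_g\xi_{g,d}^2$ and $\sum_d\theta_d\le1$. With (8.1),
$$\sum_d\mathbb E[\theta_d\xi_d^2]\le3+48\eta\big(4K+1.5\sqrt{2K}\big)\le3+216K\eta\le224.$$
Then (8.3) gives $\mathrm{FDR}\le\alpha'+25\alpha\eta=\alpha$. ∎

### 8.4 Proof of Theorem 5.2

Let $\Phi(\Lambda)=\sup_tL_\Lambda(r(t),h(t))$.

**Part 1: an upper bound on the oracle.** The quantile function $Q_g$ of $D_g$ is convex and Lipschitz, with $Q_g(0)=0$. So $\ell_g=\pi_{g,0}Q_g'$ is nondecreasing with values in $[0,1]$. We extend it by $0$ to negative arguments.

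The model can be realized with i.i.d. uniform variables $X_{g,i}$, by setting $p_{g,i}=Q_g(X_{g,i})$ and letting $H_{g,i}=0$ with probability $\ell_g(X_{g,i})$. Let $\Delta_g$ be the Kolmogorov distance between the sample $(X_{g,i})_i$ and the uniform law. Put $\Delta=\sum_g\pi_g\Delta_g$. By DKW, $\mathbb E\Delta\le\sqrt{G/m}\le\eta$.

Suppose that a procedure $R$ rejects $k_g$ hypotheses in group $g$. The $k$-th smallest $X_{g,i}$ is at least $k/m_g-\Delta_g$. Therefore
$$\sum_{i:(g,i)\in R}\ell_g(X_{g,i})\ge\sum_{k=1}^{k_g}\ell_g\Big(\frac k{m_g}-\Delta_g\Big)\ge m_g\pi_{g,0}t_g,\qquad t_g=Q_g\Big(\Big(\frac{k_g}{m_g}-\Delta_g\Big)_+\Big).$$
Moreover $|R|/m\le r(t)+\Delta$. Given the $X_{g,i}$ and the randomization, the expectation of $|R\setminus\mathcal H_0|/m-\Lambda\,\mathrm{FDP}(R)$ is thus at most
$$L_\Lambda(r(t)+\Delta,h(t))\le\Phi(\Lambda)+2\Delta.$$
Consequently
$$\mathrm{Pow}^*\le\Lambda\alpha+\Phi(\Lambda)+2\eta\qquad\text{for every }\Lambda\ge0.\tag{8.4}$$

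**Part 2: a lower bound on $\Psi_1$.** Let $\Lambda$ attain the minimum in (8.2) for $k=1$. As $\Psi_1\le1$, we have $\Lambda\le2/\alpha$. The Lipschitz constant of $L_\Lambda$ in $\sqrt v$ is then at most $C=2\sqrt{3/\alpha}$.

Fix $j\le J$. Let $\bar\pi_{g,0}=\mathbb E\hat\pi_{g,0}(\epsilon_j)$ and $\bar h(t)=\sum_g\pi_g\bar\pi_{g,0}t_g$, and put
$$\Delta'^2=\sum_g\pi_g\Big(\sqrt{\hat\pi_{g,0}(\epsilon_j)}-\sqrt{\bar\pi_{g,0}}\Big)^2.$$
Each square has mean at most $\mathrm{Var}(\hat\pi_{g,0}(\epsilon_j))/\bar\pi_{g,0}\le1/(m_g\epsilon_j)$, so $\mathbb E\Delta'\le\eta_j$. For every $t$,
$$|\hat r(t)-r(t)|\le\Delta,\qquad \hat h(t)^{1/2}\le\bar h(t)^{1/2}+\Delta'+2\eta_j,\qquad \bar h(t)\le h(t)+b(\epsilon_j)r(t).$$
The second inequality is Minkowski's, and the third uses $D_g(t_g)\ge t_g$.

If $\hat h(t)\le1$, there is an $l\le K$ with $\hat h(t)^{1/2}\le\sqrt{v_l}\le\hat h(t)^{1/2}+\eta$, and then $y_l\ge\hat r(t)-\tau$. If $\hat h(t)>1$, then $L_\Lambda(\hat r(t),\hat h(t))=0$. In both cases Lemma 8.1 gives
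$$\begin{aligned}\max_lL_\Lambda(y_l,v_l)&\ge L_\Lambda(\hat r(t),\hat h(t))-2\tau-C\eta\\&\ge L_\Lambda(r(t),h(t))-2\tau-2\Delta-C(3\eta_j+\Delta')-(1+\Lambda)\,b(\epsilon_j).\end{aligned}$$
We take the supremum over $t$ and add $\Lambda\alpha'\ge\Lambda\alpha-50\eta$. Inequality (8.4) holds for all $\Lambda$, so it applies to this random one. Taking expectations,
$$\mathbb E\Psi_1\ge\mathrm{Pow}^*-54\eta-\frac{40\eta+14\eta_j+3b(\epsilon_j)}{\alpha}.$$

**Part 3: from $\Psi_1$ to the power.** Let $l$ be in the support of $\mu$, so that $v_l\le1$, and let $t$ be the threshold vector of $R(v_l)$. The number $a=\sum_gm_{g,0}t_g/m$ is at most $1$, and $\sqrt a\le\sqrt{v_l}+\eta\zeta$ by Lemma 8.2. Hence $a\le v_l+2\eta\zeta$, and
$$\frac{|R(v_l)\setminus\mathcal H_0|}{m}\ge y_l-v_l-2\eta\zeta-\frac1m\sum_g\Gamma_g.$$
The last two terms have total mean at most $4\eta$, and $\Psi_{\hat k}\ge\Psi_1-\eta$. So $\mathrm{Pow}(\mathrm{mixADDOW})\ge\mathbb E\Psi_1-5\eta$. With Part 2, the regret is at most $(113\eta_j+3b(\epsilon_j))/\alpha$. ∎

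## Appendix A. Lower bounds

Let $s=(1-\alpha)/24$, $0\le\delta\le s$, $0<\epsilon\le1/2$ and $\lambda=1-\epsilon$. A group has *type* $(\delta,\epsilon)$ if each of its hypotheses is

- false with $p$-value $0$, with probability $s$;
- false with $p$-value uniform on $(0,\lambda]$, with probability $\delta\lambda$;
- true otherwise.

It is *plain* if $\delta=0$. Three properties follow by direct computation.

1. Assumption B holds, and the group's bias at $x\le1/2$ is at most $\delta\mathbf 1\{x>\epsilon\}$.
2. A $p$-value in $(0,\lambda]$ is non-null with posterior probability $a=\delta/(1-s+\delta\epsilon)\in[\delta,2\delta]$.
3. The $\chi^2$ divergence of the law of one $p$-value from the plain law is $\delta^2\epsilon\lambda/(1-s)\le2\delta^2\epsilon$.

Put $u=\lambda(1-s)$ and $e=\delta+m^{-1/2}$. In the next lemma, implied constants depend only on $\alpha$.

**Lemma A.1.** Let $\mathcal A$ be a set of groups of type $(\delta,\epsilon)$, containing a fraction $f\ge1/3$ of the hypotheses. Assume that $e$ is small enough.

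(i) Whatever the types of the other groups, $\mathrm{Pow}^*\ge s+a\,[\alpha(s+fu)-O(e)]$.

(ii) Let the other groups be plain, and let $\mathcal B\supset\mathcal A$ be a set of groups containing a fraction $f'$ of the hypotheses. Consider a procedure with FDR at most $\alpha$. Let $N$ count its rejections in $\mathcal B$ with $p$-value in $(0,\lambda]$, and let $N'$ count its other rejections of positive $p$-values. Then
$$\mathbb EN/m\le(s+f'u)\,(\alpha-s\,\mathbb EN'/m)+O(e).$$

*Proof.* Let $Z$ be the number of zero $p$-values, so that $\mathbb E|Z/m-s|\le m^{-1/2}$. We use the convention $0/0=0$.

(i) Reject all the zeros. With probability $q$, also reject the $N_0$ $p$-values of $\mathcal A$ that lie in $(0,\lambda]$. Since $\mathbb E|N_0/m-fu|=O(e)$,
$$\mathrm{FDR}\le q\,\mathbb E\frac{N_0}{Z+N_0}=q\Big(\frac{fu}{s+fu}+O(e)\Big).$$
As $fu\ge1/12$, we have $fu/(s+fu)\ge2/(3-\alpha)>\alpha$. We may thus take $q=\alpha(s+fu)/(fu)-O(e)\le1$. The power is $s+qa\,\mathbb EN_0/m$.

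(ii) We may assume that all zeros are rejected, as this lowers the FDP and changes neither $N$ nor $N'$. Let $M$ be $Z$ plus the number of $p$-values of $\mathcal B$ in $(0,\lambda]$. Given the data and the randomization, the expected FDP is at least
$$\frac{(1-a)N+N'}{Z+N+N'}\ge(1-a)\frac NM+\frac{ZN'}{m^2}.$$
Hence $\mathbb E[N/M]\le\alpha-s\,\mathbb EN'/m+O(e)$. The claim follows because $\mathbb E|M/m-(s+f'u)|=O(e)$. ∎

**Proof of the lower bound in Theorem 5.3.** Let $n=m/G$, $\epsilon=\min\{1/2,\,4/(n\rho^2)\}$ and $\delta=\kappa\rho$, where $\kappa\le s$ is a small constant.

If $\epsilon<1/2$, then $\sqrt{G/(m\epsilon)}=\rho/2$, so $\omega(\epsilon)\ge\rho/2\ge\delta$. If $\epsilon=1/2$, the bias is zero. In both cases, type $(\delta,\epsilon)$ is allowed in $\Theta(\omega)$.

Form $\lfloor G/2\rfloor$ disjoint pairs of groups, and let $\mathcal B$ be their union. In each pair, independently, choose one group at random and give it type $(\delta,\epsilon)$. The chosen groups form $\mathcal A$, and all others are plain. Thus $f\ge1/3$ and $f'=2f$.

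The Kullback–Leibler divergence of a chosen group from a plain one is at most $2n\delta^2\epsilon\le8\kappa^2$. By Pinsker's inequality, swapping the choice in one pair moves the law of the data by at most $4\kappa$ in total variation.

Let $N_g\in[0,n]$ be the contribution of group $g\in\mathcal B$ to $N$. Averaging over $\mathcal A$, we obtain
$$\mathbb E\big[N_g(\mathbf 1\{g\in\mathcal A\}-\mathbf 1\{g\notin\mathcal A\})\big]\le2n\kappa,\qquad\text{hence}\qquad \mathbb E\sum_{g\in\mathcal A}N_g\le\frac{\mathbb EN}2+m\kappa.$$
By Lemma A.1(ii), the average power is at most $s+a[\alpha(s+2fu)/2+\kappa+O(e)]$. By Lemma A.1(i), the average regret is then at least $a[\alpha s/2-\kappa-O(e)]$. Since $e\le\kappa+m^{-1/2}$, this is at least $\alpha s\kappa\rho/4$ when $\kappa$ is small and $m$ is large, depending only on $\alpha$. ∎

**Proof of Proposition 5.4.** We use the constrained-risk argument of Brown and Low (1996). For a small $\kappa>0$, let
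$$\epsilon=(\log m/m)^{1/(2\beta+1)},\qquad\delta=\kappa\epsilon^\beta,\qquad\delta_0=\alpha s\delta/8.$$
Under both $\mathbb P_0$ and $\mathbb P_1$, group 1 has type $(\delta_0,1/2)$. Group 2 is plain under $\mathbb P_0$ and has type $(\delta,\epsilon)$ under $\mathbb P_1$. The first parameter lies in $\Theta(0)$ and the second in $\Theta(\epsilon^\beta)$. Let $Y$ be the number of positive $p$-values that $R_m$ rejects in group 2, divided by $m$.

Under $\mathbb P_0$, Lemma A.1 with $\mathcal A=\mathcal B=\{1\}$ bounds the regret below by $a_0[s^2\,\mathbb E_0Y-O(e)]$, where $a_0\in[\delta_0,2\delta_0]$. This regret is $O(m^{-1/2})$. So
$$\mathbb E_0Y=O(\delta+m^{-1/2}/\delta)=O(m^{-c'})$$
for some $c'>0$ depending only on $\beta$.

Also $\mathbb E_0(d\mathbb P_1/d\mathbb P_0)^2\le(1+2\delta^2\epsilon)^{m/2}\le m^{\kappa^2}$. If $\kappa^2<c'$, Cauchy–Schwarz gives $\mathbb E_1Y\to0$. The power under $\mathbb P_1$ is then at most $s+2\delta_0+o(\delta)$. Lemma A.1(i) with $\mathcal A=\{2\}$ gives $\mathrm{Pow}^*\ge s+\alpha s\delta-o(\delta)$. The regret under $\mathbb P_1$ thus exceeds $\alpha s\delta/2$ for large $m$. ∎

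## Appendix B. Proof of Theorem 6.1

(i) If the defining set is nonempty, monotonicity of $\hat x$ shows that $\hat v$ exists and equals $\alpha'(\hat x(\hat v)-\tau)$. Also $4\eta^2\le\hat v\le1$. The second bound of Lemma 8.3(ii) therefore applies:
$$\mathrm{FDP}\le\alpha'+\frac{\alpha\eta}{10}(\zeta^2+\Xi).$$
The last term has mean at most $1.7\alpha\eta$, which proves both claims.

(ii) Define $r$ and $h$ with the limiting proportions. By the Glivenko–Cantelli argument, $\hat r\to r$ uniformly in probability. Likewise, $\hat h_{\epsilon_0}$ and $\hat h$ converge uniformly to the same linear function $\bar h$. The set $\{\bar h\le\alpha r\}$ is convex and compact, and $r$ is strictly concave, so $r$ has a unique maximizer $t^*$ on it.

ADDOW maximizes $\hat r$ subject to $\hat h_{\epsilon_0}\le\alpha\hat r$, and penADDOW maximizes it subject to $\hat h\le\alpha'(\hat r-\tau)$. Let $\hat t$ be either maximizer, with $\hat t=0$ if there is none. Then $\bar h(\hat t)\le\alpha r(\hat t)+o_{\mathbb P}(1)$.

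If $t^*\ne0$ and $0<c<1$, strict concavity gives $\bar h(ct^*)<\alpha r(ct^*)$. So $ct^*$ satisfies both empirical constraints with probability tending to one. It follows that $r(\hat t)\ge r(t^*)-o_{\mathbb P}(1)$, and this is trivial if $t^*=0$.

By compactness and uniqueness, $\hat t\to t^*$ in probability. The empirical c.d.f.s of the non-null $p$-values converge uniformly, so both powers tend to $r(t^*)-h(t^*)$. ∎
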